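\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\C{\mathbb C}
\def\Sp{\mathrm{Sp}}\def\Div{\mathrm{Div}}\def\lcm{\mathrm{lcm}}
\def\supp{\mathrm{supp}}\def\sm{\smallsetminus}\def\sd{\mathbin{\triangle}}

\begin{document}

\begin{center}\large\sc A converse to Kostant's theorem for symplectic groups\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Introduction}

A theorem of Kostant \cite{Ko} says that every irreducible character of a complex simple group takes one of the values $0,1,-1$ at a lift of the Coxeter element. For $\mathrm{GL}_n$ this goes back to Littlewood \cite{Li}, and Prasad \cite{Pr} has explained it in terms of the dual group. Let us call an element \emph{flat} if it has this property. The Coxeter class is not the only flat one. Kac \cite{Kac} found others, among them a class of order $h+1$, where $h$ is the Coxeter number. Hidaka and Itoh \cite{HI} showed that the element of $\mathrm{GL}_{\varphi(N)}$ whose eigenvalues are the primitive $N$-th roots of unity is flat whenever $N$ has at most two odd prime factors. Character values at other torsion elements are studied in \cite{AK,NPP,Kar}. All these results start from a given class. The converse problem is to find all flat classes, and as far as we know it has not been solved for the symplectic groups.

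In this paper we solve it for $\Sp_{2n}(\C)$, for every $n$. The eigenvalues of a flat element are distinct and, up to a common sign, they form a set
\[ (S_0\sd\mu_{N_1}\sd\cdots\sd\mu_{N_s})\sm\{\pm1\},\qquad N_1\mid N_2\mid\cdots\mid N_s, \]
where $\mu_N$ is the group of $N$-th roots of unity and $\sd$ is symmetric difference. The set $S_0$ is either empty or belongs to one explicit two-parameter family attached to the prime $3$. Conversely, all these classes are flat. Kostant's class is $\mu_{2n}\sd\mu_{4n}$, and the class of order $h+1$ comes from $\mu_{2n+1}$. The smallest example with $S_0\neq\emptyset$ lies in $\Sp_{12}$, and its characteristic polynomial is the product of cyclotomic polynomials $\Phi_3\Phi_6\Phi_{15}$.

The answer cannot be read off from the general linear group. For instance, an element of $\Sp_8$ with characteristic polynomial $\Phi_{15}$ is flat in $\mathrm{GL}_8$ by \cite{HI}, but it is not flat in $\Sp_8$.

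The proof is organized as follows. Section \ref{sec:flat} contains the precise statement and translates flatness into the regularity, in Tutte's sense, of a space of odd functions on $\Z/N$. The corresponding translation for Schur polynomials is the starting point of \cite{HI}; see also \cite{MR}. In Section \ref{sec:constr} we show that the listed classes are flat.

The converse rests on the fact that a regular space has the same supports modulo a prime as over $\Q$. In Section \ref{sec:top} we use this at odd primes to show that, up to sign, a flat element has an eigenvalue whose order is that of the element. This leaves one configuration, which we determine in Section \ref{sec:core} by reducing modulo $2$. Section \ref{sec:end} completes the proof and deduces the classification of the flat classes of $\mathrm{Spin}_{2n+1}$ on which the spin character does not vanish. We do not treat the remaining classes of the spin groups, or the exceptional groups.

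\tableofcontents

\section{Notation and preliminaries}

Let $E$ be a finite set and $C\subset\Q^E$ a subspace. We call its elements \emph{words}. A non-zero word is \emph{elementary} if its support is minimal among those of non-zero words. For $X\subset E$, let $C(X)$ be the space of words supported in $X$. Given a prime $\ell$, let $\bar C\subset\mathbb F_\ell^E$ be the reduction of $C\cap\Z^E$. It has the same dimension as $C$, and the reduction of $C^\perp$ is $\bar C^\perp$.

The space $C$ is \emph{regular} if every elementary word is a multiple of a $\{0,\pm1\}$-vector. Equivalently, the support of every non-zero word contains the support of a non-zero $\{0,\pm1\}$-word. Regularity is unaffected by changing the signs of coordinates, repeating coordinates, or adding zero coordinates. The following statements are standard \cite{Tu,Ox}.

\begin{fct}\label{fct}
\begin{enumerate}
\item Every word $c$ is a sum of elementary words whose non-zero entries have the same signs as the corresponding entries of $c$.
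\item The row space of a matrix with $r$ independent rows is regular if and only if its non-zero $r\times r$ minors all have the same absolute value.
\item If $C$ is regular, so are $C^\perp$, $C(X)$, and the projection of $C$ to $\Q^X$.
\item If $C$ is regular, then $\dim C(X)=\dim\bar C(X)$ for all $X$ and $\ell$.
\item The space of $3\times3$ matrices with zero row and column sums, which is the cycle space of the graph $K_{3,3}$, is regular.
\end{enumerate}
\end{fct}

We write $\Div(N)$ for the set of divisors $d$ of $N$ \emph{with $d\geq3$}. For a finite set $D$ of integers $\geq3$, let $S(D)$ be the set of roots of unity whose order lies in $D$. We put $\lcm(\emptyset)=1$. Define $D^*$ by $S(D^*)=-S(D)$. Thus $*$ exchanges $d$ and $2d$ for odd $d$, and fixes multiples of $4$. When $D\subset\Div(N)$ and $N$ is understood, we put $D^c=\Div(N)\sm D$.

A \emph{coordinate} of $\Z/N$ is a pair $\{k,-k\}$ with $k\neq-k$. By choosing a representative of each pair, we identify the space of odd functions $\Z/N\to\Q$ with $\Q^E$, where $E$ is the set of coordinates. The function $\delta_k$ is the indicator of $k$. For $\zeta\in\mu_N$ put $\hat c(\zeta)=\sum_{k\in\Z/N}c(k)\zeta^k$. For $D\subset\Div(N)$ let
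\[ C_D=\{c:\Z/N\to\Q\text{ odd}\mid \hat c(\zeta)=0\text{ for all }\zeta\notin S(D)\}. \]
Then $C_D^\perp=C_{D^c}$, and $C_D\otimes\C$ is spanned by the functions $k\mapsto\zeta^k-\zeta^{-k}$ with $\zeta\in S(D)$. The words of $C_D$ are periodic modulo $\lcm(D)$, so the regularity of $C_D$ does not depend on $N$. If $D\neq\emptyset$, some word of $C_D$ is non-zero at $k=1$.

\section{Flat elements and flat sets}\label{sec:flat}

\subsection{The classification}

Let $\omega$ be a primitive cube root of unity. For an odd integer $a\geq1$ and an integer $M>1$ prime to $6$, put
\[ \Sigma(a,M)=\big\{\zeta\ \big|\ \zeta^a\in\{\omega,\omega^2\}\cdot(\mu_M\cup\{-1\})\big\}\subset\mu_{6aM}. \]

\begin{thm}\label{main}
Let $g\in\Sp_{2n}(\C)$. Every irreducible character takes a value in $\{0,1,-1\}$ at $g$ if and only if the eigenvalues of $g$ are distinct and the set of eigenvalues of $g$ or of $-g$ is
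\begin{equation}\label{form}
(S_0\sd\mu_{N_1}\sd\cdots\sd\mu_{N_s})\sm\{\pm1\}.
\end{equation}
Here $s\geq0$ and $N_1\mid\cdots\mid N_s$, and either $S_0=\emptyset$, or $S_0=\Sigma(a,M)$ and $6aM$ divides all $N_i$.
\end{thm}

We call a set $D$ \emph{flat} if $C_D$ is regular.

\begin{lem}\label{dict}
An element $g\in\Sp_{2n}(\C)$ is flat if and only if its eigenvalues are distinct and form the set $S(D)$ for a flat set $D$.
\end{lem}
\begin{proof}
Define $U_k\in\Z[y]$ by $U_k(x+x^{-1})=(x^k-x^{-k})/(x-x^{-1})$. Then $U_0=0$, $U_1=1$ and $U_{k+1}=yU_k-U_{k-1}$. Let $x_i^{\pm1}$ be the eigenvalues of $g$, and put $P=\prod_i(y-x_i-x_i^{-1})$. The algebra $R=\C[y]/(P)$ has basis $U_1,\dots,U_n$. By Weyl's formula \cite[\S24.2]{FH}, the values of the irreducible characters at $g$ are the determinants in this basis
\begin{equation}\label{weyl}
\det(U_{k_1},\dots,U_{k_n}),\qquad 0<k_1<\dots<k_n.
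\end{equation}
This holds for regular $g$, and hence for all $g$ by continuity.

Suppose that $g$ is flat. Then each $U_k\in R$ has coordinates in $\{0,\pm1\}$. Since $U_{n+1}-P$ has degree less than $n$, this gives $P\in\Z[y]$. The recursion is reversible and takes finitely many values in $R$, so $(U_N,U_{N+1})=(0,1)$ in $R$ for some $N>0$. The roots of $U_N$ are simple and different from $\pm2$. Hence the eigenvalues are distinct and different from $\pm1$, and $x_i^N=U_{N+1}(x_i+x_i^{-1})=1$. Being Galois stable, they form a set $S(D)$.

For any $g$ with distinct eigenvalues forming $S(D)$, consider the matrix whose columns are the $U_k\in R$ with $0<k<N/2$. It is rational, its row space is $C_D$, and it has a maximal minor equal to $1$. Every other $U_k$ is zero or, up to sign, one of its columns. Now apply Fact \ref{fct}(2).
\end{proof}

\subsection{Operations on flat sets}

Let $D\subset\Div(N)$ and let $p$ be a prime dividing $N$. Put
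\[ \exists_pD=\{d/\gcd(d,p)\mid d\in D\}\sm\{1,2\},\qquad \forall_pD=\Div(N/p)\sm\exists_p(D^c). \]
Let $e\in\Div(N/p)$. If $p\mid e$, then $e$ belongs to either set exactly when $pe\in D$. If $p\nmid e$, then $e\in\exists_pD$ means that $e\in D$ or $pe\in D$, while $e\in\forall_pD$ means that both hold.

\begin{lem}\label{ops}
If $D$ is flat, so are $D^*$, $D^c$, $\exists_pD$ and $\forall_pD$.
\end{lem}
\begin{proof}
For even $N$, multiplication by $(-1)^k$ takes $C_D$ to $C_{D^*}$. We have $C_{D^c}=C_D^\perp$. The restriction of $C_D$ to $p\Z/N\cong\Z/(N/p)$ is $C_{\exists_pD}$. The lemma follows from Fact \ref{fct}(3).
\end{proof}

\begin{lem}\label{lift}
Let $N=pN'$ with $p$ prime and $p\nmid N'$, and let $D\subset\Div(N)$ be flat. Let $c$ be a non-zero word of $C_{\exists_pD}$ on $\Z/N'$. Then $C_D$ has a non-zero word supported in the preimage of $\supp(c)$.
\end{lem}
\begin{proof}
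Write $c=c_0+c_1$, where $c_0$ involves only orders $e\in D$, and $c_1$ only orders $e\notin D$ with $pe\in D$. The projections $c\mapsto c_i$ have denominators dividing $N'$. After scaling, we may therefore assume that $c_0$ and $c_1$ are integral and that $c\not\equiv0\pmod p$. On $\Z/N=\Z/N'\times\Z/p$ consider
\[ (k,j)\mapsto c_0(k)+c_1(k)\big(1-p\,\delta_0(j)\big). \]
The function $1-p\delta_0$ is even and has sum zero, so this is a word of $C_D$. It is congruent to $c(k)$ modulo $p$. Apply Fact \ref{fct}(4).
\end{proof}

\subsection{Twice an odd number}

Let $m$ be odd. For $A\subset\Div(m)$, write $V_A$ for the space $C_A$ on $\Z/m$. Every subset of $\Div(2m)$ has the form
\[ D(A,B)=(\Div(m)\sm A)\cup2B,\qquad A,B\subset\Div(m). \]
We have $D(B,A)=(D(A,B)^c)^*$, so flatness is symmetric in $A$ and $B$.

An odd function on $\Z/2m=\Z/m\times\Z/2$ is a pair of odd functions on $\Z/m$. In these terms
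\[ C_{D(A,B)}=\{(c_0+c_1,\ c_0-c_1)\mid c_0\in V_A^\perp,\ c_1\in V_B\}. \]
If $A\cap B=\emptyset$, then $V_B\subset V_A^\perp$, and therefore
\begin{align}
C_{D(A,B)}&=\{(u,\ u+t)\mid u\in V_A^\perp,\ t\in V_B\},\label{code}\\
C_{D(A,B)}^\perp&=\{(w+z,\ -z)\mid w\in V_A,\ z\in V_B^\perp\}.\label{dual}
\end{align}
The set $\Sigma(a,M)$ equals $S(D(A,B))$ for
\begin{equation}\label{core}
m=3aM,\qquad A=\Div(aM),\qquad B=\Div(3a)\sm\Div(a).
\end{equation}
These two sets are disjoint because $3\nmid M$.

\section{Construction of flat classes}\label{sec:constr}

\begin{pro}\label{suff}
Every set of the form \eqref{form} is $S(D)$ for a flat set $D$.
\end{pro}

Passing from $s-1$ to $s$ in \eqref{form} replaces $D$ by its complement in $\Div(N_s)$. By Lemma \ref{ops}, it is therefore enough to treat $\Sigma(a,M)$. Its space of words is built by gluing graphic pieces along triangles, as in \cite{Br,Se}. We give a direct argument.

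\begin{lem}\label{triple}
Let $x,y\in\Q^3$ have sum zero, and put $\tau=y-x$. Suppose that $\tau_i>0>\tau_j$. Then there are $\{0,\pm1\}$-vectors $x',y'$ of sum zero, supported in $\supp(x)$ and $\supp(y)$ respectively, with $y'-x'=\delta_i-\delta_j$.
\end{lem}
\begin{proof}
The matrix with rows $x,-y,\tau$ has zero row and column sums. By Fact \ref{fct}(1) and (5), it is a positive combination of such matrices with entries in $\{0,\pm1\}$ whose signs agree with its own. One of $\tau_i,\tau_j$ is the only entry of $\tau$ with its sign. Choose a summand whose third row is non-zero at the other of the two indices. That row is then $\delta_i-\delta_j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{suff}]
Let $m,A,B$ be as in \eqref{core}, and call a class modulo $aM$ in $\Z/m$ a \emph{triple}. A triple maps bijectively onto a class modulo $a$ in $\Z/3a$. By \eqref{code}, the words are the pairs $(u,v)$ of odd functions that have sum zero on every triple and for which $t=v-u$ is periodic modulo $3a$. Given a non-zero word $(u,v)$, we construct a non-zero $\{0,\pm1\}$-word $(u',v')$ supported in its support.

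Suppose first that $t=0$. Choose a triple on which $u\neq0$. If it is $\{0,\pm aM\}$, put $u'=v'=\delta_{aM}-\delta_{-aM}$. Otherwise choose $k\neq k'$ in the triple at which $u$ is non-zero, and put $u'=v'=\delta_k-\delta_{k'}-\delta_{-k}+\delta_{-k'}$.

Now suppose that $t\neq0$. Choose a class $c$ modulo $a$, and residues $i,j$ modulo $3a$ in this class, with $t(i)>0>t(j)$. If $c=0$, then $j=-i$. Let $t'$ be the odd function, periodic modulo $3a$, that equals $\delta_i-\delta_j$ on the class $c$ and vanishes outside the classes $\pm c$. We define $u'$ and $v'$, with $v'-u'=t'$, triple by triple.

Outside the classes $\pm c$, let both be zero. From each pair of distinct opposite triples in the classes $\pm c$, choose one lying in the class $c$. Define $u',v'$ on it by Lemma \ref{triple}, and on the opposite triple by oddness. If $c=0$, the triple $\{0,\pm aM\}$ remains. On it, take $(u',v')=(0,t')$ if $v$ is non-zero there, and $(-t',0)$ otherwise. In the latter case $u=-t$ is non-zero there. The pair $(u',v')$ has the required properties.
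\end{proof}

\section{Eigenvalues of maximal order}\label{sec:top}

\begin{pro}\label{top}
Let $D$ be a non-empty flat set and $N=\lcm(D)$. Then either $N\in D$, or $N=2m$ with $m$ odd and $m\in D$.
\end{pro}
\begin{proof}
Take a counterexample with $N$ minimal. Then $N$ is neither a prime nor $4$.

We first determine the shape of $N$. If $N=2m$ with $m$ odd, then $\exists_2D$ has least common multiple $m$ and does not contain $m$. This contradicts minimality, so $N$ is odd or divisible by $4$.

Let $p$ be an odd prime dividing $N$, or let $p=2$ if $8\mid N$. Every prime power exactly dividing $N/p$ is at least $3$, so $\lcm(\exists_pD)=N/p$. By minimality, $N/p\in\exists_pD$. Since $N\notin D$, this forces $p^2\nmid N$ and $N/p\in D$. Consequently $N=m$ or $N=4m$, where $m>1$ is odd and square-free, and
\begin{equation}\label{coatoms}
N/p\in D\quad\text{for all primes }p\mid m.
\end{equation}
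If $N=4m$, then $\exists_2D$ has least common multiple $m$ or $2m$, and does not contain $2m$. By minimality it contains $m$. So in this case $m\in D$ or $2m\in D$.

Next we bound the number of prime factors. Fix a prime $p\mid m$ and put $N'=N/p$. The flat set $\forall_pD$ does not contain $N'$, and $N'$ is odd or divisible by $4$. By minimality, $\forall_pD\subset\Div(N'/q)$ for some prime $q\mid N'$. Put $b=N'/q$ if $N'$ is odd, and $b=N'/2q$ otherwise. For $\xi\in\mu_{N'}$, the number $\xi^{2b}$ is a $q$-th root of unity, and it equals $1$ exactly when $\xi\in\mu_{N'/q}$. Hence $\delta_b-\delta_{-b}$ is a non-zero word of $C_{\exists_p(D^c)}$.

By Lemma \ref{lift}, there is a non-zero $w\in C_{D^c}$ supported in $\{\pm b\}\times\Z/p$. Put $u(j)=w(b,j)$. For $\xi\in\mu_{N'}$ and $\eta\in\mu_p$ we have
\[ \hat w(\xi\eta)=\xi^b\,\hat u(\eta)-\xi^{-b}\,\hat u(\eta^{-1}), \]
and this vanishes whenever $\xi\eta\in S(D)$. Taking $\eta=1$ and $\xi$ of order $N'\in D$ gives $\hat u(1)=0$. As $u\neq0$, we can fix $\eta$ of order $p$ with $\hat u(\eta)\neq0$.

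Let
\[ F=\{d\mid d\text{ divides }N'\text{ and }pd\in D\}. \]
Then $\xi^{2b}=\hat u(\eta^{-1})/\hat u(\eta)$ for every $\xi$ whose order lies in $F$. Replacing $\xi$ by $\xi^{-1}$ shows that this common value is $\pm1$. Thus either all elements of $F$ divide $N'/q$, or $q=2$ and none of them does.

If $N=m$, then $q$ is odd. A prime $r\neq q$ dividing $N'$ would give $N'/r\in F$ by \eqref{coatoms}, and $N'/r$ does not divide $N'/q$. So $N=pq$ and $D=\{p,q\}$.

If $N=4m$, then $F$ contains $m/p$ or $2m/p$. Neither divides $N'/q$ when $q$ is odd, so $q=2$. Both divide $N'/2$, so all elements of $F$ do. An odd prime $r\mid N'$ would give the element $N'/r\in F$, which does not. So $N=4p$ and $\{4\}\subsetneq D\subset\{4,p,2p\}$.

It remains to exclude these two cases. Choose positive integers $l,j$ as follows.
\begin{itemize}
\item If $N=pq$, let $l\equiv j\equiv1\pmod p$, $l\equiv-1\pmod q$ and $j\equiv0\pmod q$.
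\item If $N=4p$, let $l=2p-1$, and let $j\in\{p,3p\}$ be congruent to $1$ modulo $4$.
\end{itemize}
At eigenvalues of order $p$ in the first case, and of order $4$ in the second, $(U_1,U_l,U_j)$ takes the value $(1,1,1)$. At all other eigenvalues it takes the value $(1,-1,0)$. Both kinds of eigenvalue occur. Hence, in the algebra $R$ of Lemma \ref{dict}, $U_1$ and $U_j$ are independent and $U_1+U_l=2U_j$. Extend $U_1,U_j$ to a basis of $R$ consisting of elements $U_k$. Replacing $U_j$ by $U_l$ doubles the determinant of this basis. So the values \eqref{weyl} do not all lie in $\{0,\pm1\}$, a contradiction.
\end{proof}

We record what this gives for odd orders. Let $A$ be a non-empty flat set of odd integers, and put
\[ L_A=\lcm(A),\qquad L'_A=\lcm(\Div(L_A)\sm A). \]
We call $A$ \emph{full} if $A=\Div(L_A)$, that is, if $L'_A=1$.

\begin{cor}\label{words}
We have $L_A\in A$ and $L'_A\notin A$, so $L'_A$ is a proper divisor of $L_A$. The following functions on $\Z/L_A$ are elementary words of $C_A$.
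\begin{enumerate}
\item[(a)] $\delta_l-\delta_{-l}$, where $l\neq0$ and $L'_A\mid l$.
\item[(b)] $\delta_l-\delta_{l'}-\delta_{-l}+\delta_{-l'}$, where $l\neq l'$ and $l\equiv l'\not\equiv0\pmod{L'_A}$.
\end{enumerate}
The four residues in (b) are distinct.
\end{cor}
\begin{proof}
The first statement is Proposition \ref{top} applied to $A$ and to its complement. The Fourier transforms of both functions vanish on $\mu_{L'_A}$, so both are words. The word (a) occupies one coordinate. If (b) were not elementary, then $\delta_l-\delta_{-l}$ would be a word. But its transform does not vanish at the roots of unity of order $L'_A$, and $L'_A\notin A$.
\end{proof}

\section{The exceptional family}\label{sec:core}

Throughout this section, $m$ is odd and $A,B$ are non-empty subsets of $\Div(m)$ that do not contain $m$. We assume that $D=D(A,B)$ is flat. Put $L_A=\lcm(A)$ and $L_B=\lcm(B)$. Complements of $A$ and $B$ are taken in $\Div(m)$.

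\begin{pro}\label{corepro}
After possibly exchanging $A$ and $B$, the triple $(m,A,B)$ is of the form \eqref{core}.
\end{pro}

The proof needs two preparations.

\subsection{Disjointness}

\begin{lem}\label{disj}
The numbers $L_A$ and $L_B$ are proper divisors of $m$. The sets $A$ and $B$ are disjoint and flat.
\end{lem}
\begin{proof}
The flat set $\forall_2D=B\sm A$ does not contain $m$. By Proposition \ref{top}, it lies in $\Div(m/q)$ for some prime $q\mid m$. Hence $c=\delta_{m/q}-\delta_{-m/q}$ is a word of $C_{\exists_2(D^c)}$.

The words of $C_{D^c}$ are the pairs $(w_0+w_1,w_0-w_1)$ with $w_0\in V_A$ and $w_1\in V_{B^c}$. So Lemma \ref{lift} shows that $c\in V_A$ or $c\in V_{B^c}$. The transform $\hat c$ vanishes exactly on $\mu_{m/q}$. As $m\notin A$, we must have $c\in V_{B^c}$, and then $B\subset\Div(m/q)$. Thus $L_B\neq m$, and $L_A\neq m$ by symmetry.

Suppose that $A\cap B\neq\emptyset$. Then the set $\mathcal W=V_{A^c\cup B}\sm V_{A^c}$ is non-empty. Call $c\in\mathcal W$ \emph{minimal} if its support has the least possible cardinality.

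We claim that the support of a minimal $c$ is a union of classes modulo $L_B$. Since $\exists_2D=A^c\cup B$, Lemma \ref{lift} provides a non-zero $c_1$, lying in $V_{A^c}$ or in $V_B$, with $\supp(c_1)\subset\supp(c)$. If $c_1\in V_{A^c}$, subtracting a multiple of it from $c$ contradicts minimality. So $c_1\in V_B\cap\mathcal W$. By minimality $\supp(c_1)=\supp(c)$, and the claim follows.

Take a minimal $c$ and a point $k\in\supp(c)$. The function
\[ z=\delta_k-\delta_{-k}-\delta_{k+L_A}+\delta_{-k-L_A} \]
lies in $V_{A^c}$, and $z(k)\neq0$. Put $c'=c-\frac{c(k)}{z(k)}z\in\mathcal W$. Compared with that of $c$, its support has lost $\pm k$ and has gained at most two points. So $c'$ is also minimal. By the claim, $\supp(c)\sm\supp(c')$ contains the classes of $k$ and $-k$ modulo $L_B$. These classes are distinct, since $0\notin\supp(c)$, and together they have $2m/L_B\geq6$ elements. But they lie in $\supp(z)$, which has at most four. This contradiction proves $A\cap B=\emptyset$.

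By \eqref{code}, the words of $C_D$ with first component zero form a copy of $V_B$. So $B$ is flat, and by symmetry so is $A$.
\end{proof}

\subsection{Partial pairings}

For a set $J$ of coordinates of $\Z/m$ and odd functions $w,t$, put
\[ \langle w,t\rangle_J=\sum_{\{k,-k\}\in J}w(k)t(k). \]
We identify a subset of $\Z/m$ that is stable under $-1$ with the set of coordinates it contains.

\begin{lem}\label{pair}
Let $X$ be a union of classes modulo $L_A$ and $Y$ a union of classes modulo $L_B$, both stable under $-1$. Let $J\subset X\cap Y$. Then the pairing $\langle\ ,\ \rangle_J$ between the integral words of $V_A(X)$ and those of $V_B(Y)$ has the same rank modulo $2$ as over $\Q$.
\end{lem}
\begin{proof}
Let $I$ be the set of coordinates outside $Y$ that are represented by integers $k$ with $0<k<L_B/2$. By periodicity, a word of $V_B$ vanishes on $I$ if and only if it lies in $V_B(Y)$. A class modulo $L_A$ consists of at least three equally spaced points of $\Z/m$, and $L_B\leq m/3$. So no such class is contained in $I$. Hence a word of $V_A$ supported in $X\cup I$ lies in $V_A(X)$.

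Let $K=C_D^\perp$. Let $Z$ be the set of coordinates of $\Z/2m$ consisting of $(X\sm J)\cup I$ in the first component and $J\cup I$ in the second. By \eqref{dual} and the previous paragraph, $K(Z)$ is isomorphic to the space of pairs $(w,z)$ with
\[ w\in V_A(X),\qquad z\in V_B^\perp(J\cup I),\qquad z=-w\text{ on }J. \]
Given $w$, such a $z$ exists if and only if the functional $\langle w,\cdot\rangle_J$ on $V_B$ is a combination of the coordinates in $I$. This means that it vanishes on $V_B(Y)$. If $r$ is the rank of the pairing, we obtain
\[ \dim K(Z)=\dim V_A(X)-r+\dim V_B^\perp(I). \]

The description \eqref{dual} remains valid for the reductions modulo $2$: one inclusion is clear, and the dimensions agree. So the same computation applies over $\mathbb F_2$. The spaces $K$, $V_A$, $V_B$ and $V_B^\perp$ are regular. By Fact \ref{fct}(4), the three dimensions in the formula do not change, and $\bar V_A(X)$ and $\bar V_B(Y)$ are the reductions of $V_A(X)$ and $V_B(Y)$. Hence $r$ does not change either.
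\end{proof}

\begin{cor}\label{overlap}
The supports of an elementary word $w\in V_A$ and an elementary word $t\in V_B$ have at most two coordinates in common.
\end{cor}
\begin{proof}
Scale $w$ and $t$ to be $\{0,\pm1\}$-vectors, and let $X,Y$ be their supports. Among three common coordinates there would be two at which $wt$ takes the same value. If $J$ consists of these two, then $\langle w,t\rangle_J=\pm2$. This contradicts Lemma \ref{pair}.
\end{proof}

\subsection{Proof of Proposition \ref{corepro}}

Let $L=\lcm(L_A,L_B)$. Choose elementary words $w\in V_A$ and $t\in V_B$ that are non-zero at $1$. Both are non-zero on the whole class of $1$ modulo $L$, which occupies $m/L$ coordinates. Since $m$ is odd, Corollary \ref{overlap} gives $L=m$. So we can write
\[ L_A=a\alpha,\qquad L_B=a\beta,\qquad m=a\alpha\beta, \]
where $a=\gcd(L_A,L_B)$, and $\alpha,\beta$ are coprime odd integers greater than $1$.

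We regard words of $V_A$ as functions on $\Z/L_A$, and words of $V_B$ as functions on $\Z/L_B$. For a class $c$ modulo $a$, let $n_w(c)$ be the number of residues modulo $L_A$ in $c$ at which $w\neq0$. Define $n_t(c)$ in the same way modulo $L_B$. A residue modulo $L_A$ and a residue modulo $L_B$ in the same class $c$ determine a unique point of $\Z/m$. So Corollary \ref{overlap} says that
\begin{equation}\label{count}
\sum_{c\in\Z/a}n_w(c)\,n_t(c)\leq4\qquad\text{for all elementary }w\in V_A,\ t\in V_B.
\end{equation}

\emph{The case $a=1$.} If $A$ were not full, Corollary \ref{words}(b) would give a word $w$ with $n_w(0)=4$. Since always $n_t(0)\geq2$, this contradicts \eqref{count}. So $A=\Div(\alpha)$, and likewise $B=\Div(\beta)$.

Suppose that $\alpha,\beta\geq5$. Let $X$ consist of the classes $\pm1,\pm2$ modulo $\alpha$, and $Y$ of the classes $\pm1,\pm2$ modulo $\beta$. Let $J$ consist of the coordinates represented by $(1,1)$, $(1,2)$, $(2,1)$ and $(2,-2)$ in $\Z/\alpha\times\Z/\beta$. In the bases $\delta_1-\delta_{-1}$, $\delta_2-\delta_{-2}$, the pairing has matrix $\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. This contradicts Lemma \ref{pair}. Exchanging $A$ and $B$ if necessary, we have $\beta=3$. This is \eqref{core} with $M=\alpha$.

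\emph{The case $a>1$.} As $A$ and $B$ are disjoint, we may assume that $a\notin B$. Then $a\mid L'_B$. For each class $c\neq0$, Corollary \ref{words}(b) gives an elementary $t$ with $n_t(c)=n_t(-c)=2$. Corollary \ref{words}(a) gives one with $n_t(0)=2$. By \eqref{count}, every elementary $w\in V_A$ satisfies
\begin{equation}\label{nw}
n_w(c)\leq1\quad(c\neq0),\qquad n_w(0)\leq2.
\end{equation}

We claim that $A$ is full. Suppose that $L'_A>1$. If $L'_A\mid a$, the word (b) with $l=1$ and $l'=1+a$ has $n_w(1)\geq2$, which violates \eqref{nw}. If $L'_A\nmid a$, we can choose $l$ with
\[ 2l\equiv-L'_A\pmod a,\qquad l\not\equiv0\pmod{L'_A}. \]
Take the word (b) with $l'=l+L'_A$. The residues $l$ and $-l'$ lie in the same class $c$ modulo $a$, so $n_w(c)\geq2$. If $c=0$, all four residues lie in this class. In either case \eqref{nw} is violated. Therefore $A=\Div(a\alpha)$, and hence $B\cap\Div(a)=\emptyset$.

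Next we claim that $\beta=3$. Suppose that $\beta\geq5$. For $i=0,1,2$ put $y_i=1+ia$. The three functionals $t\mapsto t(y_i)$ on $V_B$ are independent, because the following words $t_i$ satisfy $t_i(y_j)=\delta_{ij}$.
\begin{itemize}
\item If $L'_B=a$, take the word (b) with $l=y_i$ and $l'=1+3a$.
\item If $L'_B\neq a$, the $y_i$ are distinct modulo $L'_B$. Take the word (b) with $l=y_i$ and $l'=y_i+L'_B$.
\end{itemize}
Let $X$ consist of the six classes $\pm y_i$ modulo $L_A$, and let $Y=\Z/m$. Since $A$ is full, the words $w_i=\delta_{y_i}-\delta_{-y_i}$ form a basis of the integral words of $V_A(X)$. Let $J$ consist of the six coordinates represented by the points $k$ with
\[ k\equiv y_i\pmod{L_A},\qquad k\equiv y_j\pmod{L_B},\qquad i\neq j. \]
Then $\langle w_i,t\rangle_J=\sum_{j\neq i}t(y_j)$. These three functionals are independent over $\Q$, but their sum vanishes modulo $2$. This contradicts Lemma \ref{pair}.

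So $L_B=3a$, and hence $L'_B=a$ and $B=\Div(3a)\sm\Div(a)$. This is \eqref{core} with $M=\alpha$. \qed

\section{The classification}\label{sec:end}

\subsection{Proof of Theorem \ref{main}}

The listed classes are flat by Proposition \ref{suff} and Lemmas \ref{dict} and \ref{ops}.

For the converse, let $\mathcal K(N)$ be the family of sets $D\subset\Div(N)$ such that $S(D)$ has the form \eqref{form}, with all $N_i$ dividing $N$, and with $6aM\mid N$ if $S_0\neq\emptyset$. This family is closed under complements, since we may append $N$ to the chain. By Lemma \ref{dict}, it is enough to prove the following statement for every flat $D\subset\Div(N)$:
\begin{quote}
either $D\in\mathcal K(N)$, or $N$ is even and $D^*\in\mathcal K(N)$.
\end{quote}
The statement is invariant under $D\mapsto D^c$, and under $D\mapsto D^*$ when $N$ is even. If it holds for $D$ with a divisor of $N$ in place of $N$, then it holds for $N$.

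We argue by induction on $N$, the case $N=1$ being trivial. We may assume that $\lcm(D)=\lcm(D^c)=N$, and that $N\notin D$. By Proposition \ref{top}, $N=2m$ with $m$ odd and $m\in D$. Thus $D=D(A,B)$ with $m\notin A\cup B$. If $A$ or $B$ is empty, then $D(B,A)$ or $D(A,B)$ lies in $\Div(m)$, and the induction hypothesis applies. Otherwise, by Proposition \ref{corepro}, one of $D(A,B)$ and $D(B,A)$ corresponds to $\Sigma(a,M)$, with $N=6aM$. Since $D(B,A)=(D^c)^*$, the statement follows. \qed

\subsection{Odd spin groups}

Let $g\in\mathrm{Spin}_{2n+1}(\C)$, and let $1,x_1^{\pm1},\dots,x_n^{\pm1}$ be its eigenvalues in the vector representation. Put $f(X)=\prod_i(X-x_i)(X-x_i^{-1})$. The spin character $\Delta$ satisfies $\Delta(g)^2=f(-1)$.

\begin{cor}
Assume that $\Delta(g)\neq0$. Then $g$ is flat if and only if $f(-1)=1$, the roots of $f$ are distinct, and they form a set $(\mu_{n_1}\sd\cdots\sd\mu_{n_s})\sm\{1\}$ with $n_1\mid\cdots\mid n_s$.
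\end{cor}
\begin{proof}
Let $\mathrm{so}_\lambda$ and $\mathrm{sp}_\lambda$ denote the irreducible characters of $\mathrm{SO}_{2n+1}$ and $\Sp_{2n}$. By Weyl's formula, the character values at $g$ are the numbers $\mathrm{so}_\lambda(x)$ and $\Delta(g)\,\mathrm{sp}_\lambda(x)$. So $g$ is flat if and only if $f(-1)=1$ and all $\mathrm{so}_\lambda(x)$ and $\mathrm{sp}_\lambda(x)$ lie in $\{0,\pm1\}$.

Let $g'\in\Sp_{4n}(\C)$ have eigenvalues $\pm x_i^{\pm1/2}$. We use a special case of the factorizations in \cite{AK}. Since $U_k(-y)=(-1)^{k-1}U_k(y)$, the determinant \eqref{weyl} for $g'$ vanishes unless half of the indices are even. In that case it equals $\pm\,\mathrm{so}_\lambda(x)\,\mathrm{sp}_\nu(x)$, and all pairs $(\lambda,\nu)$ occur. Thus the condition on $\mathrm{so}_\lambda(x)$ and $\mathrm{sp}_\lambda(x)$ says that $g'$ is flat.

If $g'$ is flat, its set $D$ of orders satisfies $D^*=D$. So $\lcm(D)$ is even, and it belongs to $D$ by Proposition \ref{top}. The same applies to the complement of $D$ in $\Div(\lcm(D))$, if that is non-empty. By induction,
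\[ S(D)=(\mu_{2n_1}\sd\cdots\sd\mu_{2n_s})\sm\{\pm1\}\qquad\text{with }n_1\mid\cdots\mid n_s. \]
Conversely, such sets are flat by Theorem \ref{main}. Squaring the eigenvalues gives the result.
\end{proof}

\end{document}
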